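# Cosmological perturbations of an expanding brane in an anti-de Sitter bulk: the projected Weyl tensor and its size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scalar perturbations of a Randall-Sundrum brane cannot be evolved without the projected Weyl tensor. We write its energy density as a retarded integral of the matter perturbations, with an explicit kernel, for any expansion history and any matter content. We then prove that the long wavelength kernel of an expanding brane is positive and obeys two-sided bounds. This gives a sharp estimate of the Weyl density which holds through the high energy era. Two predictions follow. At low energies, the correction to the Cosmic Microwave Background transfer functions is given by a closed formula, with an error of order $\ell^3\ln\ell$, where $\ell$ is the anti-de Sitter radius. After a high energy radiation era, long sound waves are amplified by a factor $1+O(k^2)$ whose coefficient we derive, and the bulk gravitons strictly increase that coefficient.

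## 1. Introduction

In the second Randall-Sundrum model [1] our universe is a brane which bounds two copies of a region of five dimensional anti-de Sitter spacetime. Its homogeneous cosmology was soon understood [2]. Its perturbations are harder, because the gravity equations on the brane contain the projected Weyl tensor $E_{\mu\nu}$, which depends on the bulk [3]. Deruelle's review [4] identified the lack of an expression for this tensor as the obstacle to computing the Cosmic Microwave Background (CMB) anisotropies.

Work on this obstacle has followed two lines.

The first is formal. The bulk perturbations derive from a master variable [5], and the resulting problem is well posed for a perfect fluid or a scalar field [6]. Mukohyama [7] eliminated the bulk in terms of a Green function, which he left undetermined. Binétruy, Bucher and Carvalho [8] showed on toy models that such Green functions can be built from virtual sources obeying a Volterra equation.

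The second is numerical. Koyama [9] recovered general relativity at low energies, with a cut-off on the graviton masses. Cardoso, Hiramatsu, Koyama and Seahra [10] integrated the coupled equations in the radiation era. They found general relativity on large scales and an amplification on small scales, later confirmed in [11]. These computations neglect the anisotropic stress of matter.

To our knowledge, no estimate of the Green function of a moving brane has been proved, and the effect of the bulk on the scalar transfer functions has not been derived with a controlled error. We do both here. Theorem 1 closes the equations on the brane, by a variant of the method of [8]. Theorem 2, the main result, gives the sign and the size of the Weyl term. Theorems 3 and 4 give the predictions.

## 2. The brane and bulk equations

The bulk metric is $ds^2=(\ell^2/z^2)(-d\tau^2+dz^2+d\mathbf x^2)$. A spatially flat brane with smooth scale factor $a(\eta)$ follows the curve

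$$z=\frac{\ell}{a},\qquad \tau'=\gamma,\qquad z'=-\beta,\qquad \beta=H\ell,\qquad \gamma=\sqrt{1+\beta^2}=1+\frac{\rho}{\sigma},\tag{1}$$

and the bulk lies on the side of larger $z$. A prime is a derivative with respect to conformal time $\eta$. We write $H$ for the Hubble parameter, $\mathcal H=aH$, and $\rho$, $p$ for the total density and pressure. The tension is $\sigma=6/(\kappa^2\ell^2)$, with $\kappa^2=8\pi G$. The high energy regime is $\beta\gg1$.

Gravity on the brane obeys [3]

$$G_{\mu\nu}=\kappa^2T_{\mu\nu}+\frac{6\kappa^2}{\sigma}S_{\mu\nu}-E_{\mu\nu},\tag{2}$$

where $S_{\mu\nu}$ is quadratic in $T_{\mu\nu}$. The traceless tensor $E_{\mu\nu}$ vanishes in the background, and the Weyl density is defined by $\delta E^0{}_0=\kappa^2\delta\rho_E$.

Consider a scalar mode of wavenumber $k$, with real amplitudes. Let $\Delta$ be the total comoving density contrast, and let $\Pi(\delta^i_j/3-k^ik_j/k^2)$ be the traceless part of $\delta T^i{}_j$. Set

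$$\Sigma=a^2(\rho\Delta+\Pi).$$

We use Mukohyama's master variable $\Phi$, rescaled as $\chi=k^4z\Phi/(3\kappa^2\ell)$. Equations (34), (44) and (45) of [7] then state that, in the bulk,

$$\chi_{\tau\tau}-\chi_{zz}-\frac1z\chi_z+k^2\chi=0,\tag{3}$$

and that, on the brane,

$$\chi=a^4\delta\rho_E,\qquad -z\,\partial_N\chi=g,\qquad g\equiv\frac{k^2\ell^2}{3}\Sigma,\tag{4}$$

where $\partial_N=-\beta\partial_\tau+\gamma\partial_z$. Together with the conservation equations and the trace of (2), these are all the scalar equations [7].

## 3. The view from the brane: one missing function

In longitudinal gauge the missing quantity appears as the Weyl anisotropic stress, which is needed for the Sachs-Wolfe effect [12]. It involves two time derivatives of $\chi$. The synchronous gauge avoids them.

Let $h$ and $\xi$ be the two metric potentials of Ma and Bertschinger [13], who call the second one $\eta$. The $00$ component and the trace of (2) give

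$$k^2\xi-\tfrac12\mathcal Hh'=-\tfrac12\kappa^2a^2\Big(\gamma\,\delta\rho+\frac{\chi}{a^4}\Big),\tag{5}$$

$$h''+\mathcal Hh'=-\kappa^2a^2\Big[\gamma(\delta\rho+3\delta p)+\frac{3(\rho+p)}{\sigma}\delta\rho+\frac{2\chi}{a^4}\Big].\tag{6}$$

The Boltzmann equations are the standard ones [13]. They contain $\xi'$ only in the equations for the quadrupoles, with constant coefficients. We absorb it by shifting each quadrupole by a multiple of $\xi$, and then eliminate $\xi$ by (5). Collecting $h'$ and the matter variables in a vector $Y$, we get

$$Y'=MY+b\chi,\qquad \Sigma=c\cdot Y+d\chi,\tag{7}$$

where $M,b,c,d$ are smooth functions of the background. No truncation is needed, since at fixed $k$ free streaming and Thomson scattering act as bounded operators on square integrable distribution functions.

The only missing function is therefore $\chi$ on the brane.

## 4. The view from the bulk: a source on the anti-de Sitter boundary

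In the coordinates $(\tau,z)$ the bulk perturbations are usually expanded in Bessel modes [9] [14], which the motion of the brane couples. We work instead in the time domain. Equation (3) is the axisymmetric Klein-Gordon equation in $2+1$ dimensions, and the brane is a circle of radius $z(\eta)$. We use the classical representation of a cylindrical wave by a source on the axis [15]. Here the axis $z=0$ is the anti-de Sitter boundary, outside the physical region. In [8] the virtual sources lie on the moving boundary itself; moving them to $z=0$ is what makes Section 5 possible.

Put $u=\tau-z$ and $v=\tau+z$. On the brane $u'=\gamma+\beta>0$ and $v'=\gamma-\beta>0$. We start at a time $\eta_i$ with no incoming radiation, as in the characteristic integration of [10]:

$$\chi=0\quad\text{on the outgoing ray } u=u_i.\tag{8}$$

Solutions are required to be $C^1$ in $u\ge u_i$, with $\chi_{uv}$ continuous.

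For $\lambda<u$, set $T=\tau-\lambda$ and $s=\sqrt{T^2-z^2}$. The retarded Green function in $2+1$ dimensions is $\cos(ks)/(2\pi s)$. Hence

$$\chi_f=\int_{u_i}^{u}f(\lambda)\,\frac{\cos ks}{s}\,d\lambda\tag{9}$$

solves (3) for $z>0$. We take densities of the form

$$f(\lambda)=\frac1\pi\int_{u_i}^\lambda \frac{F(\mu)\,d\mu}{\sqrt{\lambda-\mu}},$$

with $F$ continuous. Exchanging the integrals gives $\chi_f=\int_{u_i}^uR(\tau,z;\mu)F(\mu)\,d\mu$, where

$$R=\frac2\pi\int_0^{\pi/2}\frac{\cos\big(kx\sqrt{x^2+2z}\big)}{\sqrt{x^2+2z}}\,d\vartheta,\qquad x=\sqrt{u-\mu}\,\cos\vartheta .\tag{10}$$

The function $R$ is analytic for $z>0$ and $u\ge\mu$, and equals $(2z)^{-1/2}$ at $u=\mu$.

From now on, unbarred quantities are evaluated on the brane at $\eta$, and barred ones at $\bar\eta\le\eta$. Define

$$W(\eta,\bar\eta)=\sqrt{2/\bar z}\;R(\tau,z;\bar u),\qquad V(\eta,\bar\eta)=z\sqrt{2/\bar z}\;\partial_NR(\tau,z;\bar u).$$

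We use the same letter for a kernel and for its operator, so that $Wg=\int_{\eta_i}^\eta W(\eta,\bar\eta)\bar g\,d\bar\eta$.

**Theorem 1.** *For any expansion history, any $k$ and any continuous $g$, equation (3) has a unique solution which satisfies (8) and $-z\partial_N\chi=g$. On the brane it equals $K_kg$, where*

$$K_k=W+WV+WV^2+\cdots\tag{11}$$

*is a continuous kernel, independent of $\eta_i$. Therefore*

$$\delta\rho_E(\eta)=\frac{k^2\ell^2}{3a^4}\int_{\eta_i}^{\eta}K_k(\eta,\bar\eta)\,\Sigma(\bar\eta)\,d\bar\eta.\tag{12}$$

*The system (7), (12) has a unique solution for each $Y(\eta_i)$.*

*Proof.* Set $\psi=\sqrt{z/2}\,u'F(u)$. Since $\partial_Nu=-u'$, differentiating $\chi_f$ gives, on the brane,

$$-z\partial_N\chi_f=\psi-V\psi,\qquad \chi_f=W\psi .$$

On a compact interval the kernel of $V^n$ is bounded by $(\sup|V|)^n(\eta-\bar\eta)^{n-1}/(n-1)!$. So $\psi=\sum_{n\ge0}V^ng$ converges uniformly, which proves existence and (11). It also shows that $f$ depends continuously on $g$ in the sup norm, and that $F$ is smooth if $g$ is.

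For uniqueness take $g=0$. Equation (3) reads $4\chi_{uv}=(\chi_v-\chi_u)/z-k^2\chi$. We have $\chi=\chi_v=0$ on the initial ray, and $u'\chi_u=v'\chi_v$ on the brane. Integrate $\chi$ and $\chi_v$ from the initial ray at constant $v$, and $\chi_u$ from the brane at constant $u$. In the past of any point, the supremum $m(\tau)$ of $|\chi|+|\chi_u|+|\chi_v|$ up to time $\tau$ then obeys $m(\tau)\le C\int^\tau m$. Hence $m=0$.

Finally, (12) and the integrated form of (7) are a linear Volterra system with continuous kernels, so they have a unique solution. ∎

Incoming radiation is easily included. If $\chi_{\rm in}$ solves (3) and takes the desired values on $u=u_i$, one adds the known function $\chi_{\rm in}+K_k(z\partial_N\chi_{\rm in})$ to $\chi$. We keep (8) below.

## 5. The link between the two views: a positive kernel

The series (11) says little about the size of $\delta\rho_E$, since $V$ is of order $1/\ell$ and is integrated over cosmological times. The information comes from a maximum principle.

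Let $\|\cdot\|$ be the supremum up to the time $\eta$, and define

$$\Lambda(\eta)=\operatorname{arccosh}\frac{\tau-u_i}{z},\qquad \varepsilon(\eta)=\big\|\,4kz\ln\big(1+k(\tau-u_i)\big)\big\| .$$

**Theorem 2.** *Assume only that $H\ge0$.*

*(a) The kernel at $k=0$ satisfies*

$$\frac1{\tau-\bar u}\ \le\ K_0(\eta,\bar\eta)\ \le\ \min\Big\{\frac1z,\ \frac{4\bar z}{z(\tau-\bar u)}\Big\}.\tag{13}$$

*(b) If $\varepsilon<1$, then*

$$|K_kg|\ \le\ K_0|g|+\frac{\varepsilon\Lambda}{1-\varepsilon}\|g/\gamma\|\ \le\ \frac{\Lambda}{1-\varepsilon}\|g/\gamma\| .\tag{14}$$

*In particular,*

$$|\delta\rho_E|\le\frac13\Big(\frac{k\ell}{a}\Big)^2\frac{\Lambda}{1-\varepsilon}\,\frac{\|\Sigma/\gamma\|}{a^2}.\tag{15}$$

Neither $H\ell$ nor $k/\mathcal H$ has to be small. The condition $\varepsilon<1$ says, up to a logarithm, that the physical wavelength exceeds $\ell$.

*Proof.* Write $N_kf=-z\partial_N\chi_f$ on the brane. There are five steps.

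**(1) An integrated boundary condition.** Take $k=0$ and set

$$I_f=\int_{u_i}^uf\,q\,d\lambda,\qquad q=\frac Ts=\Big(1-\frac{z^2}{T^2}\Big)^{-1/2}.$$

With $A=\operatorname{arccosh}(T/z)$ one has $\partial_zs=-z\partial_\tau A$ and $\partial_\tau s=-z\partial_zA$. Both $s$ and $A$ vanish at $T=z$, and their $\tau$-derivatives are $q$ and $1/s$. Hence $\partial_zI_f=-z\partial_\tau\chi_f$ and $\partial_\tau I_f=-z\partial_z\chi_f$. Along the brane this gives

$$N_0f=I_f'.\tag{16}$$

Note that $q\ge1$. At fixed $\lambda$, $q$ decreases with $\eta$, because $T$ increases and $z$ does not. This is the key use of $H\ge0$.

**(2) The maximum principle.** We claim that

$$N_0f\ge0\ \Longrightarrow\ f\ge0,\qquad\text{and}\qquad \|f\|\le\|N_0f/\gamma\|.\tag{17}$$

The argument is that of the extremum principle for fractional derivatives [16]. Let $\phi$ be bounded and non-negative on $[u_i,u_*]$, of class $C^1$ near $u_*=u(\eta_*)$, with $\phi(u_*)=0$. Since $q$ decreases with $\eta$,

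$$I_\phi(\eta_*)-I_\phi(\eta_*-\delta)\le\int_{u(\eta_*-\delta)}^{u_*}\phi\,q(\eta_*,\lambda)\,d\lambda=O(\delta^{3/2}).$$

Therefore $I'_\phi(\eta_*)\le0$.

Suppose first that $g=N_0f$ is smooth, so that $f$ is $C^1$ for $\lambda>u_i$. If $g>0$, then $F(u_i)>0$ and $f$ starts out positive. At a first zero of $f$ we would have $g\le0$, so there is none.

Next let $C>\|g/\gamma\|$ and $\phi=C\mp f$, which starts out positive because $f(u_i)=0$. For the constant density $1$, the integral $I_1$ equals $s$ at $\lambda=u_i$, so $I_1'=(\gamma T+\beta z)/s\ge\gamma$. Thus $I_\phi'\ge C\gamma\mp g>0$, and $\phi$ has no first zero either.

Both statements extend to continuous $g$ by uniform approximation.

**(3) First bounds on $K_0$.** Let $g\ge0$ have unit integral and be supported in $[\bar\eta,\bar\eta+\delta]$. Then $f\ge0$, and $f$ vanishes before $\bar u$. By (16), $fq\,d\lambda$ is a probability measure once $\eta\ge\bar\eta+\delta$. Since $1/s=q/T$, the value $\chi_f$ is the mean of $1/T$ in this measure. As $z\le T\le\tau-\bar u$, letting $\delta\to0$ gives

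$$\frac1{\tau-\bar u}\le K_0\le\frac1z .$$

**(4) The decay of $K_0$.** Keep the same $g$, and let $m(\lambda)=\int_{\bar u}^\lambda f$. This function is non-decreasing, and $m\le1$ because $q\ge1$. In terms of $r=(u-\lambda)/z$ we have $q=(1+r)/\sqrt{r(2+r)}$, which decreases with $r$ and satisfies $\int_0^\infty(q-1)\,dr=1$. Since $r\ge(u-\lambda)/\bar z$,

$$\int\big(I_f-m(u)\big)\,du=\int f(\lambda)\Big[\int(q-1)\,du\Big]d\lambda\le\bar z .$$

The integrand on the left is non-negative, and equals $1-m(u)$ after $\bar\eta+\delta$. It follows that

$$1-m(\lambda)\le\frac{\bar z}{\lambda-u(\bar\eta+\delta)}\qquad\text{for }\lambda>u(\bar\eta+\delta).$$

If $\tau-\bar u>2z$, split the mean of $1/T$ at $\lambda_1=(\tau+\bar u)/2$. Below $\lambda_1$ we have $1/T\le2/(\tau-\bar u)$. Above $\lambda_1$ we have $1/T\le1/z$, and the measure is at most $1-m(\lambda_1)$. As $\delta\to0$ this gives $K_0\le2(1+\bar z/z)/(\tau-\bar u)$. If $\tau-\bar u\le2z$, the same bound follows from $K_0\le1/z$. Since $\bar z\ge z$, (a) is proved.

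**(5) Non-zero $k$.** Write $\cos(ks)/s=1/s+n(s)$, with $n(s)=-k\int_0^1\sin(ksx)\,dx$. Then $n(0)=0$ and

$$\Big|\frac{dn}{ds}\Big|\le k^2\min\Big(\frac12,\frac2{ks}\Big),\qquad\text{so that}\qquad\int_0^{s_1}\Big|\frac{dn}{ds}\Big|\,ds\le2k\ln(1+ks_1).$$

Since $\partial_Ns=-(\beta T+\gamma z)/s$,

$$(N_k-N_0)f=z\int_{u_i}^uf\,\frac{\beta T+\gamma z}{s}\,\frac{dn}{ds}\,d\lambda .$$

Now $\beta T+\gamma z\le2\gamma T$, $T\,d\lambda/s=-ds$ and $s\le\tau-u_i$. Hence

$$|(N_k-N_0)f|\le\gamma\,\varepsilon\,\|f\|.\tag{18}$$

Define $f$, $f_0$ and $f_+$ by $N_kf=g$, $N_0f_0=g$ and $N_0f_+=|g|$. By (17) and (18),

$$|f_0|\le f_+\le\|g/\gamma\|,\qquad \|f-f_0\|\le\varepsilon\|f\|,\qquad \|f\|\le\frac{\|g/\gamma\|}{1-\varepsilon}.$$

Insert these in $|K_kg|\le\int|f|\,d\lambda/s$, and use $\int d\lambda/s=\Lambda$. This gives (14), and (15) follows from (12). ∎

The estimate is sharp. For a static brane and a constant $g>0$, the lower bound in (13) gives $K_0g\ge(\Lambda-\ln2)g$. So neither the logarithm nor the factor $1/3$ in (15) can be improved.

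It also covers the whole history of the CMB modes. Take $\ell\le0.1$ mm, $k\le1\ \mathrm{Mpc}^{-1}$ and $a_i\ge10^{-23}$, with $a=1$ today. This allows initial temperatures of order $10^{10}$ GeV. Since $\gamma\le1+\beta$, we have $\tau-u_i\le2z_i+\eta-\eta_i$, and so $\varepsilon<0.02$ up to the present time. At last scattering (15) gives

$$|\delta\rho_E|\le3\times10^{-46}\,\|\Sigma\|/a^2 .$$

## 6. Back on the brane: the CMB anisotropies

The AdS/CFT correspondence suggests that the low energy corrections are non-local and of order $\ell^2$ up to a logarithm [17]. For gravitational waves they were computed perturbatively in [18]. We now obtain them for the full scalar system (7), with a bound on the remainder.

Fix $k$, an interval $[\eta_i,\eta_0]$ on which $H\ge0$, and the data $Y(\eta_i)$. Let $\ell\to0$ at fixed matter content. The coefficients in (7) then differ by $O(\ell^2)$ from those of general relativity. Let $Y_{\rm GR}$ and $\Sigma_{\rm GR}$ be the general relativistic solution. Write $L=|\ln\ell|$ and $t=\eta-\eta_i$. The constants below do not depend on $\ell$ or $\eta$.

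**Theorem 3.** *One has $Y-Y_{\rm GR}=O(\ell^2L)$, and*

$$\delta\rho_E=\frac{k^2\ell^2}{3a^4}\left\{\Sigma_{\rm GR}(\eta)\ln\frac{2at}{\ell}+\int_{\eta_i}^\eta\frac{\Sigma_{\rm GR}(\bar\eta)\cos k(\eta-\bar\eta)-\Sigma_{\rm GR}(\eta)}{\eta-\bar\eta}\,d\bar\eta\right\}+O\Big(\ell^3L+\frac{\ell^3}{t}\Big).\tag{19}$$

*If the explicit term of (19) is used as a source in (7), the resulting $Y$ is exact up to $O(\ell^3L)$.*

*Proof.* In this limit $z$, $\beta$ and $\varepsilon$ are $O(\ell)$, $\gamma=1+O(\ell^2)$ and $\Lambda=O(L)$.

**(1) Reduction to a known source.** Variation of constants in (7) shows that $Y-Y_{\rm GR}$ and $\Sigma-\Sigma_{\rm GR}$ are $O(\ell^2+\|\chi\|)$. By (14), $\|\chi\|\le C\ell^2L\|\Sigma\|$. For small $\ell$, therefore, $\chi$, $Y-Y_{\rm GR}$ and $\Sigma-\Sigma_{\rm GR}$ are all $O(\ell^2L)$. Replacing $\Sigma$ by $\Sigma_{\rm GR}$ in (12) changes $\chi$ by $O(\ell^4L^2)$. It remains to compute $K_k\Sigma_{\rm GR}$, and we drop the subscript.

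**(2) A trial density.** Let $\eta(\lambda)$ be the inverse of $u(\eta)$, and take

$$f(\lambda)=\Sigma(\eta(\lambda))\,\min\{1,(\lambda-u_i)/\ell\}.$$

It is Lipschitz and vanishes at $u_i$, so it comes from a continuous $F$. An integration by parts gives $I_f=\int f_\lambda\,s\,d\lambda$, whence

$$N_0f=\gamma f(u)+\int_{u_i}^uf_\lambda\Big[\gamma(q-1)+\frac{\beta z}{s}\Big]d\lambda .$$

Here $f_\lambda=O(1)$, except on an initial layer of width $\ell$ where it is $O(1/\ell)$. Moreover $\int(q-1)\,d\lambda\le z$ and $q-1\le z^2/(2s^2)$. Together with (18), this shows that the residual is

$$e\equiv\Sigma-N_kf=O\Big(\ell+\frac{\ell^2}{(\ell+t)^2}\Big).$$

By (13), $K_0\le C/(\ell+\eta-\bar\eta)$. Use the first inequality in (14) and split the integral at the midpoint of $[\eta_i,\eta]$. The result is

$$K_k\Sigma-\chi_f=K_ke=O\Big(\ell L+\frac{\ell}{\ell+t}\Big).$$

**(3) Evaluation of $\chi_f$.** Removing the cut-off from $f$ changes (9) by $O(\ell/(\ell+t))$. What remains is

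$$\Sigma(\eta)\Lambda+\int_{u_i}^u\big[\Sigma(\eta(\lambda))\cos ks-\Sigma(\eta)\big]\frac{d\lambda}{s}.$$

With $\bar\eta=\eta(\lambda)$, we have $s=\eta-\bar\eta+O(\ell)$ and $d\lambda=(1+O(\ell))\,d\bar\eta$. Since $\Sigma$ is Lipschitz, replacing $s$ by $\eta-\bar\eta$ and $d\lambda$ by $d\bar\eta$ costs $O(\ell)\int d\lambda/s=O(\ell L)$. Also $\Lambda=\ln(2t/z)+O(\ell+\ell/t)$. This proves (19).

**(4) The error on $Y$.** For $t<\ell$, $K_k\Sigma$ is $O(1)$ and the braces in (19) are $O(1+|\ln(t/\ell)|)$. The error on $\chi$ thus has an $L^1$ norm of order $\ell^3L$ on $[\eta_i,\eta_0]$. Variation of constants gives the last statement. ∎

The photon multipoles today are linear in $Y$ and $\chi$, so the same estimates hold for the CMB transfer functions. Two runs of an ordinary Boltzmann code suffice to compute them. The first gives $\Sigma_{\rm GR}$, and the second uses (5), (6) and (19).

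As a check, take $a=1$, a constant $\Sigma$ and $t\to\infty$. The braces tend to $\Sigma\,[\ln(2/k\ell)-\gamma_{\rm E}]$, where $\gamma_{\rm E}$ is Euler's constant. In position space this is the known correction $\ell^2/(3r^2)$ to the spatial potential of a point mass [19].

## 7. Back on the brane: the high energy radiation era

The integrations of [10] show that sound waves are amplified, both by the terms in $\rho/\sigma$ and by the bulk gravitons. We prove this at long wavelengths and find the leading coefficient.

Take a perfect radiation fluid. Choose units with $\ell=1$, and set $a=1$ at $\rho=\sigma$ and $\eta=0$ at $a=0$. Put $w=\sqrt{1+2a^4}$ and $y=1/\mathcal H$. Then

$$y=\frac{a^3}{w},\qquad d\eta=\frac{a^2}{w}\,da,\qquad y'=1+\frac2{w^2},\qquad y''=-\frac{16a}{w^3}.$$

With $\omega=k/\sqrt3$, equation (33) of [10] and Theorem 1 give

$$\Delta''+\Big(\omega^2-\frac{\mathcal H''}{\mathcal H}\Big)\Delta=8\omega^2z^2K_k[z^2\Delta],\qquad \frac{\mathcal H''}{\mathcal H}=\frac4{a^2}+\frac{18}{a^6}.$$

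In terms of $P=y\Delta/(4\omega^2)$ and $\mathcal R=P'/y^2$, this is

$$P'=y^2\mathcal R,\qquad \mathcal R'=-\frac{\omega^2P}{y^2}+j,\qquad j=8\omega^2\,\frac{z^2}{y}\,K_k\Big[\frac{z^2P}{y}\Big].\tag{20}$$

Whenever $\chi=0$, $\mathcal R$ is the comoving curvature perturbation ([10], equation (32)). We start at $\eta_i>0$ in the growing mode of unit amplitude:

$$\mathcal R(\eta_i)=1,\qquad P(\eta_i)=P_0(\eta_i),\qquad\text{where}\quad P_0=\int_0^\eta y^2d\eta .$$

At late times $\Delta$ oscillates with amplitude $4\mathcal Q$. In general relativity $\mathcal Q=1$.

**Theorem 4.** *At fixed $\eta_i$, as $k\to0$,*

$$\mathcal Q=1+(c_{\rm loc}+c_{\rm KK})\,\omega^2+o(\omega^2).\tag{21}$$

*Here $c_{\rm loc}$ is the coefficient obtained when $\delta\rho_E$ is neglected and, with $D=P_0/y$,*

$$c_{\rm KK}=8\int_{\eta_i}^\infty\frac{z^2}{y}\,K_0[z^2D]\,d\eta\ >\ 0 .\tag{22}$$

*As $\eta_i\to0$, $c_{\rm KK}$ increases to a finite limit, and*

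$$c_{\rm loc}\to\frac{5\,\Gamma(1/4)^4}{576\sqrt2\,\pi}\simeq0.338 .\tag{23}$$

*Proof.* At large $\eta$ we have $y\sim\eta$, $z=O(\eta^{-1})$, $y''=O(\eta^{-5})$ and $D=O(\eta^2)$. So $z^2D$ is bounded, $\Lambda=O(\ln(2+\eta))$, and $\varepsilon=O(k^2)$ uniformly in time.

**(1) Uniform bounds.** As long as $|\mathcal R|\le2$ we have $|P|\le2P_0$, and (14) gives

$$|j|\le C\omega^2\eta^{-3}\ln(2+\eta).\tag{24}$$

Since $y'>0$, (20) implies $(\mathcal R^2+\omega^2P^2/y^4)'\le2|\mathcal R||j|$. Hence $|\mathcal R|\le1+O(\omega^2)$. For small $k$ the bound $|\mathcal R|\le2$ therefore never fails, and (24) holds at all times.

Put $J=y'\mathcal R-\omega^2P/y$. Equation (20) then gives

$$|\mathcal R-1|+|J-y'|\le C\omega^2(1+\eta^2).\tag{25}$$

**(2) The amplitude.** The quantity $Z=J+i\omega y\mathcal R$ obeys

$$Z'=i\omega Z+y''\mathcal R+(y'+i\omega y)j .$$

The forcing is integrable, uniformly in small $k$. So $Z$ is uniformly bounded and $e^{-i\omega\eta}Z$ converges. Then $\mathcal R\to0$, and $\Delta=4(y'\mathcal R-J)$ has amplitude $4|Z(\infty)|$. Thus

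$$\mathcal Q^2=|Z(\eta_i)|^2+2\int_{\eta_i}^\infty\big[y''\mathcal RJ+j\,(y'J+\omega^2y^2\mathcal R)\big]d\eta .\tag{26}$$

**(3) Expansion in $\omega^2$.** The kernel $K_k$ is continuous in $k$. At fixed $\eta$, therefore, $j/\omega^2\to j_1\equiv8z^2y^{-1}K_0[z^2D]$, and

$$\mathcal R=1+\omega^2\mathcal R_1+o(\omega^2),\qquad J=y'+\omega^2(y'\mathcal R_1-D)+o(\omega^2),$$

with $\mathcal R_1'=j_1-D/y$ and $\mathcal R_1(\eta_i)=0$.

The last term of (26) contributes $O(\omega^3)$, because $\omega y|\mathcal R|\le|Z|$. For the others, (24) and (25) allow dominated convergence. The zeroth order is $y_i'^2+2\int y'y''d\eta=1$, and

$$\frac{\mathcal Q^2-1}{\omega^2}\to y_i^2-2y_i'D_i+\int_{\eta_i}^\infty\big[4y'y''\mathcal R_1-2y''D+2y'^2j_1\big]d\eta .$$

Integrate the first term by parts, using $4y'y''=2(y'^2-1)'$. The boundary terms vanish, and we obtain (21) with $c_{\rm KK}=\int j_1\,d\eta$ and

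$$c_{\rm loc}=\tfrac12y_i^2-y_i'D_i+\int_{\eta_i}^\infty\Big[\frac{y'^2-1}{y}-y''\Big]D\,d\eta .$$

**(4) The graviton term.** By (13), $K_0>0$. So $c_{\rm KK}$ is positive, and increases as $\eta_i$ decreases. Fix $\eta_1>0$. The sources later than $\eta_1$ contribute a finite amount, by (14). By $K_0\le1/z$, the earlier ones contribute at most

$$8\int_0^\infty\frac{da}{a^2}\int_0^{\min(\eta,\eta_1)}\bar z^2\bar D\,d\bar\eta .$$

This is finite, since the inner integral is bounded and is $O(a^7)$ at small $a$.

**(5) The local term.** Let $\varphi(a)=\int_0^ada/w$. Then

$$P_0=-\frac{a^5}{4w}+\frac5{24}(aw-\varphi),\qquad \lim_{\eta_i\to0}c_{\rm loc}=\int_0^\infty\frac{8+24a^4}{a^4w^3}\,P_0\,da .$$

Using $dP_0/da=a^8/w^3$, one checks that the integrand is the derivative of

$$-\frac{4(2+a^4)}{3a^3w}P_0+\frac{a^6}{2w^2}+\frac5{36}(\varphi^2-a^2).$$

This function vanishes at $a=0$. At large $a$ we have $P_0=a^3/(6\sqrt2)+O(1)$, the terms in $a^2$ cancel, and the limit is $\frac5{36}\varphi(\infty)^2$. Since $\varphi(\infty)=2^{-1/4}\Gamma(1/4)^2/(4\sqrt\pi)$, this is (23). ∎

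Let $k_c$ be the mode which enters the horizon at $H\ell=1$, so that $k_c^2=(1+\sqrt2)^{1/2}$ in our units. For $\eta_i\to0$ the leading term of (21) reads

$$\mathcal Q-1\simeq(0.175+0.518\,c_{\rm KK})\,(k/k_c)^2 .$$

Since $k_c\propto\ell^{-1/2}$, this effect is of first order in $\ell$, and so exceeds the late time correction of Section 6. For $\ell=0.1$ mm one has $k_c\simeq3\times10^{10}\ \mathrm{Mpc}^{-1}$ [11], and $(k/k_c)^2\sim10^{-21}$ at $k=1\ \mathrm{Mpc}^{-1}$. Neglecting $\delta\rho_E$ gives the right power of $k$, but a coefficient which is strictly too small.

## 8. Conclusion

Seen from the brane, the scalar perturbations lack a single function, the Weyl density. Seen from the bulk, this function is the field of a fictitious source on the anti-de Sitter boundary, which gives the closed equation (12). Expansion makes the long wavelength kernel positive, and this yields the sharp bound (15), the low energy formula (19) and the amplification law (21). In the absence of incoming bulk radiation, the CMB transfer functions of the model are thus determined, and the corrections found here are far too small to be observed.

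Several questions remain. We have not treated vector and tensor modes, a bulk black hole, or the generation of the initial data during inflation. The constant $c_{\rm KK}$ is given by (22) and can be bounded by quadratures using (13), but we have no closed form for it. Finally, Theorem 1 holds for all $k$, whereas our estimates require wavelengths longer than $\ell$. They do not decide whether $\mathcal Q$ tends to a constant for $k\gg k_c$, as proposed in [11].
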